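# Character sums over an interval and a subgroup, between the Burgess and Weil thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an interval of length $H\ge p^\varepsilon$ and let $G\le\mathbb F_p^*$ have order $T$. We obtain a power saving in $\sum_{x\in I}\sum_{\lambda\in G}\chi(x+a\lambda)$ when $H^2T\ge p^{1/2+\varepsilon}$. This holds for every prime if $T\ge p^{3/14}$, and for every $T$ if $p$ avoids a sparse set. For all $p$ and $T$, the condition $H^2T\ge p^{1/2+1/49}$ suffices. With arbitrary bounded weights on both variables, we obtain a power saving when $T\ge p^\varepsilon$ and $HT\ge p^{1/2+\varepsilon}$.

## 1. Introduction

Throughout, $p$ is a prime, $\chi$ is a nonprincipal character modulo $p$, and $a\in\mathbb F_p^*$. The subgroup $G\le \mathbb F_p^*$ has order $T=p^\xi$, and $I$ is any set of $H=p^\zeta<p$ consecutive integers. For weights $|\alpha_\lambda|,|\beta_x|\le1$, put
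$$
S=\sum_{\lambda\in G}\Big|\sum_{x\in I}\chi(x+a\lambda)\Big|,\qquad
W=\sum_{\lambda\in G}\sum_{x\in I}\alpha_\lambda\beta_x\,\chi(x+a\lambda).
$$
A *power saving* is a bound $O(HTp^{-\eta})$ with $\eta>0$. The sum $S$ majorises the unweighted double sum.

### Previous results

Burgess [3] gives a power saving for the unweighted sum when $\zeta>1/4$, and Weil's bound gives one when $\xi>1/2$.

Chang and Shparlinski [5] went slightly beyond both thresholds. Their Theorem 1 covers $\zeta>\varepsilon$, $\xi>1/2-\delta$, and their Theorem 2 covers $\xi>\varepsilon$, $\zeta>1/4-\delta$. In both, $\delta=\delta(\varepsilon)>0$ is unspecified.

Karatsuba's method [9] and the work of Shparlinski and Yau [16] give the range $\zeta+2\xi>1$; see the account in [14]. For an interval and an arbitrary set of the same size, Chang [4] reaches $\zeta=\xi>7/22$. To my knowledge, the best result for $W$ with small subgroups is that of Shkredov and Shparlinski [14, Theorem 1.4]. For $\xi<2/5$, they obtain a power saving when
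$$
\xi>\begin{cases}1-5\zeta/2,&6/25<\zeta<10/31,\\ (6-9\zeta)/16,&10/31\le\zeta<134/361,\\ (20-40\zeta)/31,&134/361\le\zeta<1/2.\end{cases}\tag{1}
$$

Shao [13] (see also [2]) reaches $2\zeta+\xi>1/2$ for sums like $S$, under the hypothesis that the shifts are $H$-spaced. Any set is a union of $O(H)$ such sets, so his theorem gives a power saving for $S$ when $\zeta>0$ and $\zeta+\xi>1/2$.

### New results

Put $\xi_k=5(k-4)/(19k-10)$.

**Theorem 1.** There is a set $\mathcal E$ of primes, with $O(Q^{5/7}\log Q)$ members up to $Q$, for which the following holds. For every $\varepsilon>0$ there is $\eta>0$ such that $S\ll_\varepsilon HTp^{-\eta}$ whenever $H\ge p^\varepsilon$ and one of these conditions is satisfied:

- **(a)** $H^2T\ge p^{1/2+\varepsilon}$ and $T\ge p^{3/14}$;
- **(b)** $H^2T\ge p^{1/2+\varepsilon}$ and $p\notin\mathcal E$;
- **(c)** $H^2T^{1-1/k}\ge p^{1/2+\varepsilon}$ and $T\ge p^{\xi_k}$, for some integer $4\le k\le19$;
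- **(d)** $H^2T\ge p^{1/2+1/49}$.

By (a), Theorem 1 of [5] holds with **every $\delta<2\varepsilon$** when $\varepsilon\le1/7$. For $H=T$, the ranges quoted above require $H>p^{1/4}$. Part (c) with $k=10$ lowers this exponent to $5/29$, and (b) lowers it to $1/6$ for almost all primes.

**Theorem 2.** For every $\varepsilon>0$ there is $\eta>0$ such that $W\ll_\varepsilon HTp^{-\eta}$ whenever $H,T\ge p^\varepsilon$ and $HT\ge p^{1/2+\varepsilon}$.

This range strictly contains (1). For $H=T$, it lowers the exponent from $2/7$ to $1/4$.

Theorem 1(a) rests on a new spacing theorem.

**Theorem 3.** Let $T\le p^{1/2}$ and $1\le h\le\min(T^{2/3},p^{1/7})$. Then, uniformly in $a\in\mathbb F_p^*$,
$$
\#\{(\lambda,\lambda',x)\in G^2\times\mathbb Z:\ |x|\le h,\ a(\lambda-\lambda')\equiv x \pmod p\}\le Tp^{o(1)}.
$$

**Scope.** The line $2\zeta+\xi=1/2$ joins the Burgess point $(1/4,0)$ to the Weil point $(0,1/2)$. Taking $T=1$ shows that the exponent $1/2$ in (b) cannot be lowered without improving Burgess's threshold for those primes. I do not reach this line for *every* prime when $T<p^{3/14}$. Part (d) bounds the remaining gap.

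Two weaker ranges for $S$ follow by combining Shao's theorem directly with known estimates, although I have not seen them recorded. Lemma 5(i) below gives $2\zeta+(1-1/\lfloor1/\zeta\rfloor)\xi>1/2$. The additive energy bound of [12] gives $2\zeta+\xi>1/2$ for $\xi\ge5/21$. Theorem 1 contains both ranges and goes beyond them. The step from $5/21$ to $3/14$ uses the positivity argument of Lemma 8.

### Notation

We write $X\lesssim Y$ if $X\ll_\delta p^\delta Y$ for every $\delta>0$. Constants may also depend on $\varepsilon$ and on fixed integer parameters. We assume that $p$ is large, and we use the divisor bound freely.

For a set $B\subseteq\mathbb F_p$ with $T$ elements, put
$$
r_B(x)=\#\{(b,b')\in B^2:b-b'=x\},\qquad
\Delta_d(B,h)=T^{-d}\sum_{x\in\mathbb Z,\ |x|\le h}r_B(x)^d .
$$
Theorem 3 says that $\Delta_1(aG,h)\lesssim1$.

## 2. From spacing to character sums

**Proposition 4.** Let $d\in\{1,2\}$ and $0<\varepsilon<1$. Let $B\subseteq\mathbb F_p$ be any set with $T\ge 1$ elements, and let $p^\varepsilon\le H<p$. If $d=2$, assume also that $T\ge p^\varepsilon$. Suppose that for some real $h\in[1,H]$,
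$$
hHT^d\ge p^{d/2+\varepsilon}\Delta_d(B,h).\tag{2}
$$
Then, for some $\eta=\eta(\varepsilon)>0$ and all $|\alpha_b|,|\beta_x|\le1$,
$$
\begin{aligned}
\sum_{b\in B}\Big|\sum_{x\in I}\chi(x+b)\Big|&\ll HTp^{-\eta}&&\text{if } d=1,\\
\sum_{b\in B}\sum_{x\in I}\alpha_b\beta_x\chi(x+b)&\ll HTp^{-\eta}&&\text{if } d=2.
\end{aligned}
$$

The case $d=1$ is essentially Shao's theorem. The case $d=2$ removes the condition $TH^{5/2}>p$ needed for a saving in [14, Theorem 1.1]. The proof combines the shifts of Burgess and Karatsuba with a $d$-dimensional form of Shao's Fourier argument.

*Proof.* By translating $B$, we may take $I=\{1,\dots,H\}$. Let $A=B^d$ and $\mathbf 1=(1,\dots,1)\in\mathbb F_p^d$. Put $\psi(v)=\chi(v)$ if $d=1$, and $\psi(v)=\chi(v_1)\overline\chi(v_2)$ if $d=2$. It suffices to prove
$$
\Sigma:=\sum_{\mathbf b\in A}\Big|\sum_{x=1}^H\psi(\mathbf b+x\mathbf 1)\Big|\ll HT^dp^{-2\eta}.\tag{3}
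$$
Indeed, when $d=2$, Cauchy–Schwarz in $x$ bounds the squared modulus of the bilinear sum by $H\Sigma$.

Write $e_p(z)=e^{2\pi iz/p}$ and $\widehat F(n)=\sum_vF(v)e_p(-n\cdot v)$. Let $\sigma(n)$ be the integer in $(-p/2,p/2)$ congruent to $n\cdot\mathbf 1$.

*Step 1: a majorant.* Let $N_0=\lceil p/(8H)\rceil$ and
$$
\phi(x)=\Big|\frac1{N_0}\sum_{j=0}^{N_0-1}e_p(jx)\Big|^2 .
$$
Then $\phi(x)\ge\cos^2(\pi/4)=1/2$ for $|x|\le H$. Also $0\le\widehat\phi\le p/N_0\le 8H$, and $\widehat\phi$ is supported on residues of absolute value less than $p/(8H)$. Define
$$
F(v)=\sum_{x\in\mathbb F_p}\phi(x)1_A(v-x\mathbf 1),\qquad F_0(v)=\sum_{0\le x\le h}1_A(v-x\mathbf 1).
$$
We have $\widehat F(n)=\widehat\phi(\sigma(n))\widehat{1_A}(n)$. In particular, $\sum_vF(v)\le8HT^d$.

If $|\sigma(n)|<p/(8H)$, then $|\widehat{F_0}(n)|\gg h|\widehat{1_A}(n)|$, because $h\le H$. Hence $|\widehat F|\ll (H/h)|\widehat{F_0}|$ everywhere. Moreover,
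$$
\sum_vF_0(v)^2=\sum_{0\le x,x'\le h}r_B(x-x')^d\ll hT^d\Delta_d(B,h).
$$
Parseval's identity therefore gives
$$
\sum_vF(v)^2\ll H^2h^{-1}T^d\Delta_d(B,h).\tag{4}
$$
By orthogonality, we also have
$$
p^{-d}\sum_{\sigma(n)=0}|\widehat F(n)|^2\ll \frac{H^2}{p}\,\#\{(\mathbf b,\mathbf b')\in A^2:\mathbf b-\mathbf b'\in\mathbb F_p\mathbf 1\}\le \frac{H^2T^{d+1}}p.\tag{5}
$$

*Step 2: the dilates of $F$ are almost orthogonal.* For an integer $1\le L\le H$, let $U(v)=\sum_{\ell=1}^LF(\ell v)$. Then $\widehat U(n)=\sum_\ell\widehat F(\ell^{-1}n)$.

Suppose that $\widehat F(\ell^{-1}n)\ne0$. The integer $\ell\,\sigma(\ell^{-1}n)$ has absolute value below $p/8$ and is congruent to $\sigma(n)$. It therefore equals $\sigma(n)$, so $\ell\mid\sigma(n)$.

Thus only $\lesssim1$ values of $\ell$ contribute to $\widehat U(n)$ when $\sigma(n)\ne0$. At most $L$ contribute when $\sigma(n)=0$. Cauchy–Schwarz, Parseval, (4) and (5) now give
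$$
\sum_vU(v)^2\lesssim LH^2h^{-1}T^d\Delta_d(B,h)+L^2H^2T^{d+1}p^{-1}.\tag{6}
$$

*Step 3: shifting.* Take $q=\lceil4/\varepsilon\rceil$, $R=\lceil p^{1/q}\rceil$ and $L=\lfloor H/R^2\rfloor\gg Hp^{-\varepsilon/2}$. Put $V(v)=\sum_{j=1}^R\psi(v+j\mathbf 1)$.

In (3), replace $x$ by $x+\ell j$ and average over $1\le\ell\le L$, $1\le j\le R$. Each shift changes an inner sum by at most $2LR\le2H/R$. Also, $\psi(\ell v)$ equals $\psi(v)$ times a unimodular factor depending only on $\ell$. Hence
$$
\Sigma\le\frac2{LR}\sum_vU(v)|V(v)|+\frac{2HT^d}R.\tag{7}
$$
Expanding the power gives
$$
\sum_v|V(v)|^{2q}\le\sum_{1\le j_1,\dots,j_{2q}\le R}\Big|\sum_{u\in\mathbb F_p}\prod_{i=1}^q\chi(u+j_i)\overline\chi(u+j_{q+i})\Big|^d .
$$
If some $j_i$ occurs exactly once, the inner sum is $O(p^{1/2})$ by Weil's bound [8, Theorem 11.23]. There are $O(R^q)$ other tuples. So the moment is $\ll R^qp^d+R^{2q}p^{d/2}\ll R^{2q}p^{d/2}$.

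By Hölder's inequality,
$$
\Big(\sum_v U|V|\Big)^{2q}\le\Big(\sum_v U\Big)^{2q-2}\sum_v U^2\sum_v|V|^{2q}.
$$
Using $\sum_vU\le 8LHT^d$, (6) and (2), we get
$$
\Big(\frac{\sum_vU(v)|V(v)|}{LRHT^d}\Big)^{2q}\lesssim\frac{p^{d/2}\Delta_d(B,h)}{LhT^d}+p^{d/2-1}T^{1-d}\ll p^{-\varepsilon/2}.
$$
Together with (7), this proves (3). ∎

## 3. Small integers and fractions in cosets

"Coset" always means a coset of $G$ in $\mathbb F_p^*$. For $1\le X<p$, define:

- $m_X(C)$, the number of integers in $[1,X]$ whose residues lie in the coset $C$;
- $\mu(X)=\max_Cm_X(C)$;
- $\nu(X)$, the number of reduced fractions $u/v$ with $1\le u,v\le X$ and $uv^{-1}\in G$.

We use a theorem of Bourgain, Konyagin and Shparlinski [1] (see also [6]). If $\mathcal A,\mathcal B$ are sets of positive fractions with numerators and denominators at most $Q$, then
$$
|\mathcal A\mathcal B|\gg_\delta Q^{-\delta}|\mathcal A||\mathcal B|\quad\text{for every }\delta>0.\tag{8}
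$$
The next lemma is the standard product-set argument, as in [1].

**Lemma 5.** Let $j\ge2$ be fixed and let $1\le Z<p$.

- **(i)** If $Z\le p^{1/j}$, then $\mu(Z)\lesssim T^{1/j}$.
- **(ii)** $\nu(Z)\lesssim T^{1/j}(1+Z^2p^{-1/j})$.
- **(iii)** If $Z\le p^{1/j}$, then $\mu(Z)\lesssim Z^{\xi(1+1/j)}$. If $Z\le p^{1/(2j)}$, then $\nu(Z)\lesssim Z^{2\xi(1+1/j)}$.

*Proof.* (i) Products of $j$ integers counted by $m_Z(C)$ lie in $[1,p]$ and in a single coset. They take at most $T$ values, each $\lesssim1$ times.

(ii) By (8), the products of $j$ fractions counted by $\nu(Z)$ take $\gtrsim\nu(Z)^j$ rational values. Their numerators and denominators are at most $Z^j$, and their residues lie in $G$. Two distinct values with the same residue differ by at least $p/Z^{2j}$. So each residue arises from at most $1+Z^{2j}/p$ values in $(0,1]$. Taking reciprocals gives the same bound for values above $1$. Hence $\nu(Z)^j\lesssim T(1+Z^{2j}/p)$.

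(iii) Fix $\delta>0$. If $Z\le p^{\delta/2}$, then $\mu(Z),\nu(Z)\le p^\delta$. Otherwise $p^{1/(i+1)}<Z\le p^{1/i}$ for some integer $i$ with $j\le i\le2/\delta$. Part (i) then gives $\mu(Z)\lesssim T^{1/i}\le Z^{\xi(1+1/j)}$. For $\nu$, argue in the same way with $Z^2$ in place of $Z$, using (ii). ∎

**Lemma 6.** Let $m\ge1$ be an integer, and suppose that $K\ge1$ cosets satisfy $m_X(C)\ge m$. Then there is $Z\in[1,X]$ such that
$$
m\lesssim\mu(Z)\qquad\text{and}\qquad Km^2\lesssim X\nu(Z)/Z .
$$

*Proof.* Choose $m$ integers of $[1,X]$ from each of these cosets. There are $Km^2$ ordered pairs $(x,y)$ of chosen integers lying in a common coset. Write $x=gu$ and $y=gv$, where $g=\gcd(x,y)$. For some $Z=2^{-i}X\ge1$, the number $P$ of these pairs with $Z/2<\max(u,v)\le Z$ satisfies $P\gtrsim Km^2$.

Since $uv^{-1}\in G$ and $g\le2X/Z$, we have $P\le2X\nu(Z)/Z$.

On the other hand, there are $Km$ choices of $x$, and then $\lesssim1$ choices of $g\mid x$. After that, there are at most $\mu(Z)$ choices of $v\in uG$. So $P\lesssim Km\,\mu(Z)$. Both claims follow. ∎

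## 4. Inputs from Stepanov's method

In Sections 4 and 5 we assume $T\le p^{1/2}$ and put $B=aG$.

The function $r_B$ has a constant value $t(C)$ on each coset $C$, and $\sum_Ct(C)=T-1$. For $h<p$,
$$
\Delta_d(B,h)=1+2T^{-d}\sum_Cm_h(C)\,t(C)^d.\tag{9}
$$
Murphy, Rudnev, Shkredov and Shteinikov [12, Corollary 12] proved that $\sum_xr_G(x)^2\lesssim T^{49/20}$ when $T\le p^{1/2}$. Hence
$$
\sum_Ct(C)^2\lesssim T^{29/20}.\tag{10}
$$
Only parts (c) and (d) of Theorem 1 need this exponent. Elsewhere the older bound $T^{3/2}$ from [7] suffices.

For a pair of cosets $\omega=(C,C')$, let $N(\omega)=\#\{\tau\in C:1-\tau\in C'\}$. Mit'kin [11], extending Heath-Brown and Konyagin [7], proved that
$$
\sum_{\omega\in\Theta}N(\omega)\ll(T|\Theta|)^{2/3}
$$
for every set $\Theta$ of at most $\min(T^2,p^3T^{-4})$ such pairs; see [10, Lemma 2.1]. In our range the minimum is $T^2$. So the $j$-th largest value of $N$ is $O(T^{2/3}j^{-1/3})$ for $j\le T^2$. Summing the squares gives
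$$
\sum_{\omega\in\Theta}N(\omega)^2\ll T^{4/3}|\Theta|^{1/3}\qquad(|\Theta|\le T^2).\tag{11}
$$

The next count is modelled on the arguments for difference sets and collinear triples in [15] and [10].

**Lemma 7.** Let $D$ and $D'$ be unions of $K$ and $K'$ cosets respectively. The number of triples $(b,b_1,b_2)\in B^3$ with
$$
b-b_1\in D,\qquad b-b_2\in D,\qquad b_2-b_1\in D'
$$
is $O\big(T^{7/3}(K^2K')^{1/3}\big)$.

*Proof.* If $K^2K'>T^2$, the trivial bound $T^3$ suffices. Otherwise, attach to each triple the elements
$$
\tau=\frac{b-b_1}{b_2-b_1},\qquad\tau'=\tau\,\frac{b_2}{b}.
$$
Since $1-\tau=(b_2-b)/(b_2-b_1)$, the pair $\omega=(\tau G,(1-\tau)G)$ lies in a fixed set $\Theta$ of size at most $K^2K'$.

From $b=\tau b_2+(1-\tau)b_1$ we get $1-\tau'=(1-\tau)b_1/b$. So both $\tau$ and $\tau'$ are counted by $N(\omega)$. The data $(b,\tau,\tau')$ determine the triple. There are therefore at most $T\sum_{\omega\in\Theta} N(\omega)^2$ triples, and (11) finishes the proof. ∎

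## 5. The spacing of a coset

Let $1\le h\le p^{1/4}$. Split the sum in (9), with $d=1$, dyadically according to $m_h(C)$. This gives an integer $m\ge1$ and a family $\mathcal K$ of $K\ge1$ cosets with $m\le m_h(C)<2m$, such that
$$
\Delta_1(B,h)\lesssim1+M,\qquad\text{where}\quad \rho=\frac1T\sum_{C\in\mathcal K}t(C)\le1,\quad M=\rho m.\tag{12}
$$
By Lemma 6 there is $Z\in[1,h]$ with
$$
M\le m\lesssim\mu(Z),\qquad Km^2\lesssim h\,\nu(Z)/Z.\tag{13}
$$
Cauchy–Schwarz and (10) give
$$
M^2\le Km^2T^{-2}\sum_Ct(C)^2\lesssim hT^{-11/20}\,\nu(Z)/Z.\tag{14}
$$

We now prove a second bound for $M$, which is useful when $Z$ is small. If $M$ is large, then multiplying by small integers from one coset produces stronger clustering at scale $hZ$. That clustering forces many of the triples counted in Lemma 7.

**Lemma 8.** With this notation, there is $Y\in[1,2hZ]$ such that
$$
M^9\lesssim1+\frac{h^3}{T^2}\cdot\frac{\nu(Z)^2}Z\cdot\frac{\mu(Y)\nu(Y)}Y .
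$$

*Proof. Step 1: a larger scale.* Let $X=\lfloor hZ\rfloor\le p^{1/2}$. Choose a coset $cG$ containing $\mu(Z)$ integers $u\in[1,Z]$. For each such $u$ we have $uB=cB$, so $r_{cB}(ux)=r_B(x)$. By the divisor bound and (13),
$$
\sum_{y=1}^Xr_{cB}(y)\gtrsim\mu(Z)\sum_{1\le x\le h}r_B(x)\ge\mu(Z)MT\gtrsim mMT.\tag{15}
$$

*Step 2: a positive semidefinite matrix.* For $y\in\mathbb F_p$, put $\Phi(y)=\max(0,1-|y|/(2X))$, where $|y|$ is the distance from $y$ to $p\mathbb Z$. This is the normalised autocorrelation of an interval of length $2X$, so it is even and positive definite. The same is true of
$$
w(y)=\sum_{\lambda\in G}\Phi(c\lambda y),
$$
and $w(0)=T$.

Consider the positive semidefinite matrix $(w(b_2-b_1))_{b_1,b_2\in B}$. For fixed $b_1$, the pair $(c\lambda b_2,c\lambda b_1)$ runs once over $cB\times cB$ as $\lambda$ and $b_2$ vary. So every row has the same sum
$$
TM':=\sum_yr_{cB}(y)\Phi(y).
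$$
Since $\Phi\ge1/2$ on $[1,X]$, (15) gives $M'\gtrsim mM$. Thus $\rho M'\gtrsim M^2$.

The constant vector is an eigenvector with eigenvalue $TM'$, and the other eigenvalues are nonnegative. Therefore
$$
\sum_{b_1,b_2\in E}w(b_2-b_1)\ge M'|E|^2\qquad\text{for every }E\subseteq B.\tag{16}
$$

*Step 3: a lower bound.* Let $D=\bigcup_{C\in\mathcal K}C$ and $E_b=\{b_1\in B:b-b_1\in D\}$. By $G$-invariance, $|E_b|$ is the same for all $b\in B$. These sizes sum to $\sum_{y\in D}r_B(y)=\rho T^2$, so $|E_b|=\rho T$.

Apply (16) to each $E_b$ and remove the diagonal terms:
$$
\mathcal N:=\sum_{b\in B}\ \sum_{\substack{b_1,b_2\in E_b\\ b_1\ne b_2}}w(b_2-b_1)\ge\rho T^3(\rho M'-1).
$$
If $\rho M'<2$, then $M\lesssim1$ and the lemma holds. Otherwise
$$
\mathcal N\ge\tfrac12\rho^2M'T^3\gtrsim M^3T^3/m.\tag{17}
$$

*Step 4: an upper bound.* For $y\ne0$ we have $w(y)\le m_{2X}(cyG)+m_{2X}(-cyG)$. By the symmetry between $b_1$ and $b_2$,
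$$
\mathcal N\le2\sum_{b\in B}\ \sum_{\substack{b_1,b_2\in E_b\\ b_1\ne b_2}}m_{2X}\big(c(b_2-b_1)G\big).
$$
Split this sum dyadically according to the value of $m_{2X}$, and apply Lemma 7 to the largest part. We obtain an integer $m'\ge1$, and $K'\ge1$ cosets with $m'\le m_{2X}(C)<2m'$, such that
$$
\mathcal N\lesssim m'T^{7/3}(K^2K')^{1/3}.
$$
Comparing with (17) and cubing gives
$$
M^9T^2\lesssim K^2m^3\cdot K'm'^3\le(Km^2)^2\cdot K'm'^3 .
$$
Lemma 6 at scale $2X$ gives $Y\in[1,2X]$ with $K'm'^3\lesssim hZ\,\mu(Y)\nu(Y)/Y$. Inserting this and (13) proves the lemma. ∎

**Proof of Theorem 3.** By (12), it suffices to show that $M\lesssim1$. Put $s=\max(0,\xi-3/14)$. The hypothesis $h\le\min(T^{2/3},p^{1/7})$ gives
$$
hT^{-1/2}\le p^{1/28-s/2},\qquad h^3T^{-2}\le p^{-2s}.
$$

Suppose first that $Z>p^{1/12}$. Since $Z\le h\le p^{1/6}$, Lemma 5(iii) with $j=3$ gives $\nu(Z)\lesssim Z^{8\xi/3}\le Z^{4/7}p^{4s/9}$. By (14),
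$$
M^2\lesssim p^{1/28-s/2+4s/9}Z^{-3/7}\le1 .
$$

Now suppose that $Z\le p^{1/12}$. Then $Y\le2p^{19/84}\le p^{1/4}$ in Lemma 8. Apply Lemma 5(iii) with $j=6$ to $\nu(Z)$, with $j=4$ to $\mu(Y)$, and with $j=2$ to $\nu(Y)$:
$$
\frac{\nu(Z)^2}Z\lesssim Z^{14\xi/3-1}\le p^{7s/18},\qquad
\frac{\mu(Y)\nu(Y)}Y\lesssim Y^{17\xi/4-1}\le p^{17s/16}.
$$
Since $7/18+17/16<2$, Lemma 8 gives $M\lesssim1$. ∎

For smaller subgroups we use the following bound.

**Proposition 9.** Let $k\ge4$ be fixed, $T\le p^{1/2}$ and $1\le h\le\min(p^{1/4},p^{1/k}T^{9/20})$. Then $\Delta_1(aG,h)\lesssim T^{1/k}$.

*Proof.* If $Z\le p^{1/k}$, the result follows from (12), (13) and Lemma 5(i).

Otherwise $p^{1/i}<Z\le p^{1/(i-1)}$ for some integer $5\le i\le k$. We claim that
$$
\nu(Z)/Z\lesssim T^{1/10}(T^2/p)^{1/i}.\tag{18}
$$
If $i\ne6$, take $j=\lfloor(i-1)/2\rfloor$ in Lemma 5(ii). This gives $\nu(Z)\lesssim T^{1/j}$. The difference $1/j-2/i$ equals $1/10$ for $i=5$, equals $1/21$ for $i=7$, and is at most $1/12$ for $i\ge8$. So (18) holds.

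If $i=6$, take the geometric mean of the bounds in Lemma 5(ii) for $j=2$ and $j=3$. This gives $\nu(Z)\lesssim T^{5/12}Zp^{-1/6}$, which again implies (18).

Since $T^2\le p$ and $i\le k$, we may replace $i$ by $k$ in (18). Then (14) gives
$$
M^2\lesssim hT^{-9/20}p^{-1/k}T^{2/k}\le T^{2/k}.
$$
The result follows from (12). ∎

## 6. Proofs of Theorems 1 and 2

We apply Proposition 4 to $B=aG$, with $\varepsilon/3$ in place of $\varepsilon$.

If $T>p^{1/2}$, take $h=1$. Since $\Delta_d(B,1)\le3$ and $H\ge p^\varepsilon$, condition (2) holds for both values of $d$. From now on, assume $T\le p^{1/2}$.

**Theorem 1(a).** Take $h=p^{1/4}T^{-1/2}\ge1$. Then $H\ge hp^{\varepsilon/2}$, so $hHT\ge p^{1/2+\varepsilon/2}$. Since $T\ge p^{3/14}$, we have $h\le p^{1/7}\le T^{2/3}$. Theorem 3 gives $\Delta_1(B,h)\lesssim1$, and (2) follows.

**Theorem 1(b).** Let $\mathcal E$ be the set of primes $p$ that divide $v^n-u^n$ for some integers
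$$
1\le n\le p^{3/14},\qquad1\le u<v\le p^{1/4}n^{-1/2}.
$$
For $v\le Q$, the positive integer $v^n-u^n$ has $O(n\log Q)$ prime factors. Hence
$$
|\mathcal E\cap[1,Q]|\ll\sum_{n\le Q^{3/14}}\frac{Q^{1/2}}n\cdot n\log Q\ll Q^{5/7}\log Q .
$$
Let $p\notin\mathcal E$. By (a), we may assume $T<p^{3/14}$. Take $h=p^{1/4}T^{-1/2}$ again. Two integers $1\le u<v\le h$ in the same coset would satisfy $p\mid v^T-u^T$, which is excluded. So $\mu(h)=1$, and (9) gives $\Delta_1(B,h)\le3$. Condition (2) follows as in (a).

**Theorem 1(c).** Take $h=p^{1/4}T^{-(k-1)/(2k)}\in[1,p^{1/4}]$. Then $H\ge hp^{\varepsilon/2}$, so $hHT\ge p^{1/2+\varepsilon/2}T^{1/k}$. The inequality $h\le p^{1/k}T^{9/20}$ is equivalent to $\xi\ge\xi_k$. Proposition 9 therefore gives (2).

**Theorem 1(d).** By (a), we may assume $\xi<3/14$. Since $\xi_4=0$ and $\xi_{20}=8/37>3/14$, we have $\xi_k\le\xi<\xi_{k+1}$ for some $4\le k\le19$. Then
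$$
\frac\xi k<\frac{5(k-3)}{k(19k+9)}<\frac1{49}.
$$
The last inequality holds because $19k^2-236k+735$ has negative discriminant. Only finitely many $k$ occur, so $H^2T^{1-1/k}\ge p^{1/2+\varepsilon_0}$ for an absolute constant $\varepsilon_0>0$. Now apply (c) with $\min(\varepsilon,\varepsilon_0)$. ∎

**Theorem 2.** Take $d=2$ and $h=p^{1/2}/T\in[1,p^{1/2}]$. Then $h\le H$ and $hHT^2\ge p^{1+\varepsilon}$. By (9), (10) and Lemma 5(i) with $j=2$,
$$
\Delta_2(B,h)\le1+2T^{-2}\mu(h)\sum_Ct(C)^2\lesssim1+T^{-2}\,T^{1/2}\,T^{3/2}\ll1 .
$$
So (2) holds, and Proposition 4 completes the proof. ∎

## References

1. J. Bourgain, S. V. Konyagin, I. E. Shparlinski, *Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm*, Int. Math. Res. Not. (2008); corrigenda (2009).
2. J. Bourgain, S. V. Konyagin, I. E. Shparlinski, *Character sums and deterministic polynomial root finding in finite fields*, Math. Comp. 84 (2015).
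3. D. A. Burgess, *On character sums and primitive roots*, Proc. London Math. Soc. 12 (1962).
4. M.-C. Chang, *On a question of Davenport and Lewis and new character sum bounds in finite fields*, Duke Math. J. 145 (2008).
5. M.-C. Chang, I. E. Shparlinski, *Double character sums over subgroups and intervals*, Bull. Aust. Math. Soc. 90 (2014), 376–390; arXiv:1401.6611.
6. J. Cilleruelo, *A note on product sets of rationals*, Int. J. Number Theory 12 (2016).
7. D. R. Heath-Brown, S. V. Konyagin, *New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum*, Q. J. Math. 51 (2000).
8. H. Iwaniec, E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.
9. A. A. Karatsuba, *The distribution of values of Dirichlet characters on additive sequences*, Dokl. Akad. Nauk SSSR 319 (1991).
10. S. Macourt, I. D. Shkredov, I. E. Shparlinski, *Multiplicative energy of shifted subgroups and bounds on exponential sums with trinomials in finite fields*, Canad. J. Math. 70 (2018); arXiv:1701.06192.
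11. D. A. Mit'kin, *Estimation of the total number of the rational points on a set of curves in a simple finite field*, Chebyshevskii Sb. 4 (2003).
12. B. Murphy, M. Rudnev, I. D. Shkredov, Yu. N. Shteinikov, *On the few products, many sums problem*, J. Théor. Nombres Bordeaux 31 (2019); arXiv:1712.00410.
13. X. Shao, *Character sums over unions of intervals*, Forum Math. 27 (2015); arXiv:1302.0348.
14. I. D. Shkredov, I. E. Shparlinski, *Double character sums with intervals and arbitrary sets in finite fields*, Proc. Steklov Inst. Math. 303 (2018); arXiv:1803.08699.
15. I. D. Shkredov, I. V. Vyugin, *On additive shifts of multiplicative subgroups*, Sb. Math. 203 (2012); arXiv:1102.1172.
16. I. E. Shparlinski, K. H. Yau, *Bounds of double multiplicative character sums and gaps between residues of exponential functions*, J. Number Theory 167 (2016).

Theorem numbers refer to the arXiv versions where these are listed.
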